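\documentclass[10pt]{article}
\usepackage{mathptmx}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\def\proof{\noindent{\bf Proof. }}
\def\fin{\hfill$\square$\medskip}
\def\Z{\mathcal{Z}}
\def\P{\mathcal{P}}
\def\D{\mathcal{D}}
\def\R{\mathcal{R}}
\def\NN{\mathcal{N}}
\def\rz{\mathbb{R}}
\def\cz{\mathbb{C}}
\def\F{\mathbf{F}}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\dG{{\rm d}\Gamma}
\def\Tr{{\rm Tr}}
\def\Var{{\rm Var}}
\def\Im{{\rm Im}\,}
\def\Re{{\rm Re}\,}

\begin{document}
\title{Mean field limit for bosons without compactness or energy bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the mean field limit of bosons for initial states which may lose mass in the limit and may have infinite kinetic energy. For a bounded pair interaction, we give a necessary and sufficient condition for the Wigner measures of all such states to be pushed forward by the Hartree flow. Weak continuity of the flow does not suffice. For Schr\"odinger operators we allow singular potentials up to the scaling-critical class, including the delta potential on the line and a small inverse square potential. The condition then says that the potential tends weakly to zero at infinity. The main tool is a Kato smoothing estimate for the interacting dynamics which is uniform in the number of particles.
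\end{abstract}

\section{Introduction}
The derivation of the Hartree equation from the $N$-body dynamics of bosons goes back to \cite{Hep}, \cite{GiVe} and \cite{Spo}. Singular potentials were reached in \cite{EY}, \cite{FKS}, \cite{KnPi} and many other works, mostly for coherent or factorized states. To handle general states, Ammari and Nier introduced in \cite{AN1} Wigner measures on the infinite dimensional phase space. They proved in \cite{AN2} that, for a bounded pair interaction, these measures are pushed forward by the Hartree flow under two assumptions on the states. The first one, $(H0)$, bounds the rescaled number of particles. The second one, $(P)$, asks that the Wigner measure give the limit of all Wick observables with bounded kernels. It forbids any loss of mass.

These assumptions have since been relaxed in several ways. In \cite{AN3} they are replaced by the convergence of all the moments of the number operator to those of the measure, which still forbids loss of mass. Liard and Pawilowski \cite{LP} allow loss of mass when the interaction is a compact operator, which excludes every nonzero potential $V(x-y)$ on $\rz^d$. The works \cite{AN4}, \cite{Lia} and \cite{Rou} allow loss of mass and singular potentials, but require a bounded kinetic energy per particle. Without an energy bound, Fr\"ohlich, Knowles and Schwarz \cite{FKS} proved an Egorov theorem for potentials of Coulomb type, which gives the limit for $u^{\otimes N}$ with $u\in L^2$. Rosenzweig \cite{Ros} treated the delta potential on the line for tensor powers of a regularized $u\in L^2$.

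\bigskip

Here we determine exactly which interactions propagate the Wigner measures of all states with a tight number of particles. We do this for arbitrary bounded interactions, and for Schr\"odinger operators with pair potentials up to the critical class. No energy bound is used. When no mass is lost we prove propagation for all these interactions, so that the theorem of \cite{AN2} is included.

As in \cite{AN4}, \cite{AL} and \cite{Rou}, we derive a continuity equation and solve it by a superposition principle. Those works get their a priori bounds from the energy. We get ours from Kato smoothing, whose use in this subject is due to \cite{FKS}, where it is applied to the free dynamics inside a Dyson expansion. The new ingredient is a smoothing estimate for the interacting dynamics, proved by an induction in which particles are decoupled a few at a time. That dispersion makes the lost mass harmless has a classical counterpart in the weak continuity of the cubic Schr\"odinger flow on the line \cite{GoMo}.

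\bigskip

Our notation follows \cite{AN2}. Let $\Z$ be a separable complex Hilbert space, with a scalar product antilinear on the left, and let $\mathcal H=\oplus_n\bigvee^n\Z$ be the symmetric Fock space. The space $\P_{p,q}$ consists of the polynomials $b(z)=\la z^{\otimes q},\tilde b z^{\otimes p}\ra$ with a bounded kernel $\tilde b:\bigvee^p\Z\to\bigvee^q\Z$, normed by $\|\tilde b\|$. The subspace with compact kernels is $\P^\infty_{p,q}$. For $\Phi\in\bigvee^{m+q}\Z$ and $\Psi\in\bigvee^{m+p}\Z$,
\begin{equation}\label{wick}
\la\Phi,b^{Wick}\Psi\ra=\kappa^{p,q}_m\,\la\Phi,(\tilde b\otimes I^{\otimes m})\Psi\ra,\qquad
\kappa_m^{p,q}=\eps^{\frac{p+q}2}\frac{\sqrt{(m+p)!(m+q)!}}{m!}\,.
\end{equation}
We write $a(\xi)=\la\xi,z\ra^{Wick}$, $\dG(B)=\la z,Bz\ra^{Wick}$ and $N=\dG(1)$, so that $N=\eps n$ on $\bigvee^n\Z$. A \emph{cylindrical polynomial} is a linear combination of monomials
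\begin{equation}\label{mono}
f(z)=\prod_{i=1}^k\la\xi_i,z\ra\prod_{j=1}^l\la z,\eta_j\ra\,.
\end{equation}

The Hamiltonian is $H_\eps=\dG(A)+Q^{Wick}$ with $Q(z)=\frac12\la z^{\otimes2},Vz^{\otimes2}\ra$. On $\bigvee^n\Z$ this means
$$
\eps^{-1}H_\eps=\sum_{j=1}^nA_j+\eps\sum_{i<j}V_{ij}\,.
$$
We consider two settings.
\begin{itemize}
\item[$(B)$] $A$ is any self-adjoint operator, and $V$ is a bounded symmetric operator on $\Z\otimes\Z$ commuting with the exchange of the factors. This is the setting of \cite{AN2}.
\item[$(S)$] $\Z=L^2(\rz^d)$, $A=-\Delta+U$ with $U\in L^\infty$ real, and $V=V(x_1-x_2)$ is real and even. It is the sum of a bounded function and of
\begin{center}
a finite measure $(d=1)$,\quad a function in some $L^\sigma$, $1<\sigma<\infty$ $(d=2)$,\\ a function in $L^{d/2,\infty}$ $(d\geq3)$.
\end{center}
\end{itemize}
In $(S)$ with $d\geq3$ we put
$$
R_*=c_d\Big/\lim_{M\to\infty}\big\|V1_{|V|>M}\big\|_{L^{d/2,\infty}}\in(0,\infty]\,,
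$$
where $c_d>0$ is a small constant depending only on $d$. In all other cases $R_*=\infty$. Note that $R_*=\infty$ also when $V\in L^{d/2}+L^\infty$. In $(S)$, $H_\eps$ is a form sum on the sectors $\eps n<R_*$. On the other sectors, if there are any, it may be any self-adjoint operator.

The Hartree equation is
\begin{equation}\label{hartree}
z_t=e^{-itA}z_0-i\int_0^te^{-i(t-s)A}\,\partial_{\bar z}Q(z_s)\,ds\,,
\end{equation}
with $\partial_{\bar z}Q(z)=(V*|z|^2)z$ in $(S)$. It defines a global continuous flow $\F_t$ on $\{\|z\|^2<R_*\}$ which preserves the norm. This is elementary in $(B)$. For $(S)$ it is recalled at the beginning of Section~\ref{s.proof}.

\section{Results}
Let $\eps_n\to0$ and let $\rho_n$ be density matrices on $\mathcal H$, tested with $\eps_n$-quantized observables. Set $\rho_n(t)=e^{-itH_{\eps_n}/\eps_n}\rho_ne^{itH_{\eps_n}/\eps_n}$. The sequence \emph{has the Wigner measure} $\mu$, a Borel probability measure on $\Z$, when
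$$
\lim_{n\to\infty}\Tr\big[\rho_ne^{i(a(\xi)+a^*(\xi))}\big]=\int_\Z e^{2i\Re\la\xi,z\ra}\,d\mu(z)\qquad\mbox{for all }\xi\in\Z\,.
$$
Our standing assumption on the states is the tightness of the number of particles:
$$
\sup_{R<R_*}\ \liminf_{n\to\infty}\Tr[\rho_n1_{N\leq R}]=1\,.\eqno(H)
$$
When $R_*=\infty$ it follows from a uniform bound on any positive moment of $N$. We say that no mass is lost when
$$
\lim_{n\to\infty}\Tr[\rho_nN]=\int_\Z\|z\|^2\,d\mu(z)<\infty\,.\eqno(P_1)
$$

We now describe the condition on the interaction. For $b\in\P_{2,1}$ define the seminorm
$$
|b|_*=\limsup_{m\to\infty}\big\|\mathcal S_{m+1}(\tilde b\otimes I^{\otimes m})\big\|_{\mathcal L(\bigvee^{m+2}\Z,\bigvee^{m+1}\Z)}\leq\|\tilde b\|\,,
$$
where $\mathcal S_{m+1}$ is the symmetrization. Let $\P^*_{2,1}$ be the closure of $\P^\infty_{2,1}$ in $\P_{2,1}$ for this seminorm. In $(B)$, the first Picard iterate of (\ref{hartree}) involves the polynomials
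$$
\beta_{\xi,t}(z)=\int_0^t\big\la e^{-isA}\xi,\partial_{\bar z}Q(e^{-isA}z)\big\ra\,ds\ \in\P_{2,1}\,.
$$
The condition is
$$
\left\{\begin{array}{ll}
\beta_{\xi,t}\in\P^*_{2,1}\ \mbox{ for all }\xi\in\Z,\ t\in\rz, &\mbox{ in }(B),\\[1mm]
\displaystyle\lim_{|x|\to\infty}(V*\varphi)(x)=0\ \mbox{ for all }\varphi\in C_0^\infty(\rz^d), &\mbox{ in }(S).
\end{array}\right.\eqno(C)
$$
The two forms agree when both settings apply (Lemma~\ref{l.pot}).

\begin{thm}\label{main}
Assume $(B)$ or $(S)$.\\
(i) Let $(\rho_n)$ satisfy $(H)$ and have the Wigner measure $\mu$. Suppose that the interaction satisfies $(C)$, or that the sequence satisfies $(P_1)$. Then, for every $t\in\rz$, the sequence $(\rho_n(t))$ has the Wigner measure $(\F_t)_*\mu$.\\
(ii) Suppose that $(C)$ fails. Then there are $R<R_*$, a time $t$, and two sequences $(\rho_n)$, $(\rho_n')$ supported in $\{N\leq R\}$ with the same Wigner measure, such that $(\rho_n(t))$ and $(\rho'_n(t))$ have different Wigner measures.
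\end{thm}
Thus $(C)$ is necessary and sufficient for the propagation of all states. When it fails, Wigner measures obey no closed evolution law.

\begin{remark}\rm\ \\
1) Assumption $(H)$ cannot be dropped, even for a compact interaction (Section~\ref{s.ex}).\\
2) The exponent $d/2$ cannot be lowered. For $\gamma>2$ and $V=-|x|^{-\gamma}1_{|x|<1}$, the energy is unbounded below on every sector with at least two particles. For $V=-|x|^{-2}$ the same happens when $\eps n$ is large, so some threshold $R_*$ is needed. Both facts follow by dilating $z^{\otimes n}$.\\
3) We do not determine the best $c_d$, and we do not treat a large repulsive inverse square potential. In $(S)$ the external potential is bounded, whereas \cite{Lia} and \cite{Rou} allow unbounded ones for states of finite energy.
\end{remark}

\begin{cor}\label{c.wick}
Let $(\rho_n)$ satisfy $(H)$, have the Wigner measure $\mu$, and obey $\sup_n\Tr[\rho_nN^k]<\infty$ for all $k$. Then
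$$
\lim_{n\to\infty}\Tr[\rho_n(t)\,b^{Wick}]=\int_\Z b\circ\F_t\,d\mu\,,\qquad t\in\rz\,,
$$
for all $b\in\P^\infty_{p,q}$ if $(C)$ holds, and for all $b\in\P_{p,q}$ if $(P_1)$ holds.
\end{cor}
\proof For compact kernels, combine Thm.~\ref{main} with (\ref{comp}) below. Both dynamics conserve the mass, so $(P_1)$ propagates, and Lemma~\ref{l.mass} gives the second statement. \fin

Since $(H0)$ and $(P)$ imply the hypotheses of the second statement, this corollary contains \cite[Thm.~2.1]{AN2}.

\begin{cor}
Suppose $R_*>1$ and $\eps_n=1/n$. Let $\rho_n$ be states on $\bigvee^n\Z$ with Wigner measure $\mu$. The $k$-particle marginals of $\rho_n(t)$ converge to $\int|(\F_tz)^{\otimes k}\ra\la(\F_tz)^{\otimes k}|\,d\mu(z)$ in the weak-$*$ sense if $(C)$ holds, and in trace norm if $\mu$ is carried by the unit sphere. The latter case includes the states $u^{\otimes n}$ for every unit vector $u\in\Z$.
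\end{cor}
\proof Apply Corollary~\ref{c.wick} to $b\in\P^\infty_{k,k}$. Here $(P_1)$ means that $\mu$ is carried by the unit sphere. In that case the limit has trace one, so weak-$*$ convergence implies convergence in trace norm. The Wigner measure of $u^{\otimes n}$ is uniform on the circle $\{e^{i\theta}u\}$ \cite{AN1}. \fin

\section{Criteria for the properties $(C)$ and $(P_1)$}
A state is \emph{$R$-localized} if it is supported in $\{N\leq R\}$. We recall from \cite[Thm.~6.2, Cor.~6.14]{AN1} that a sequence with all moments of $N$ bounded has a subsequence with a Wigner measure $\mu$, and that along it
\begin{equation}\label{comp}
\lim_{n\to\infty}\Tr[\rho_nb^{Wick}]=\int b\,d\mu\,,\qquad b\in\P^\infty_{p,q}\,.
\end{equation}
For $R$-localized states, $\mu$ is carried by $B_R=\{\|z\|^2\leq R\}$, and is therefore determined by its moments in the coordinates of any orthonormal basis. We denote by $\pi_J$ the projection onto the first $J$ vectors of such a basis.

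\begin{lem}\label{l.star}
(i) Every $b\in\P^*_{2,1}$ is weakly sequentially continuous. If $f$ is a cylindrical polynomial and $(\rho_n)$ is $R$-localized with Wigner measure $\mu$, then $\Tr[\rho_n(fb)^{Wick}]\to\int fb\,d\mu$.\\
(ii) Let $b\in\P_{2,1}\setminus\P^*_{2,1}$. There are $\delta>0$, $\eps_n\to0$ and two $1$-localized sequences with the same Wigner measure such that $|\Tr[(\rho_n-\rho_n')b^{Wick}]|\geq\delta$ for all $n$.
\end{lem}
\proof (i) Testing on tensor powers gives $|b(z)|\leq|b|_*\|z\|^3$, and (\ref{wick}) gives
$$\limsup_{\eps\to0}\|b^{Wick}1_{N\leq R}\|\leq R^{3/2}|b|_*\,.$$
For $f$ as in (\ref{mono}) we have $(fb)^{Wick}=a^*(\eta_1)\cdots a^*(\eta_l)\,b^{Wick}a(\xi_1)\cdots a(\xi_k)$. Both claims thus follow by approximation from the case of compact kernels.

(ii) Let $4\delta$ be the $|\cdot|_*$-distance from $b$ to $\P^\infty_{2,1}$, so that $|b-b\circ\pi_n|_*\geq4\delta$. Choose $m_n\geq n$, $\eps_n=1/m_n$, and unit vectors $\Psi_n\in\bigvee^{m_n}\Z$, $\Phi_n\in\bigvee^{m_n-1}\Z$ with
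$$\la\Phi_n,(b-b\circ\pi_n)^{Wick}\Psi_n\ra\geq2\delta\,.$$
Let $\rho_n$ be the projection onto $(\Phi_n+\Psi_n)/\sqrt2$. The space $\mathcal H$ is the tensor product of the Fock spaces over $\pi_n\Z$ and $(1-\pi_n)\Z$. Define $\rho'_n$ by tracing out the second factor and replacing it by the vacuum. Then $\rho_n'$ is $1$-localized and $\Tr[\rho_n'c^{Wick}]=\Tr[\rho_n(c\circ\pi_n)^{Wick}]$ for every polynomial $c$. This gives the lower bound. If $\tilde c$ is compact, then $c\circ\pi_n\to c$ in norm, so the two sequences have the same Wigner measure along a subsequence. \fin

\begin{lem}\label{l.pot}
In $(S)$ with $V\in L^\infty$, the following are equivalent:\\
(a) $V*\varphi$ tends to zero at infinity for all $\varphi\in C_0^\infty$;\\
(b) $\beta_{\xi,t}\in\P^\infty_{2,1}$ for all $\xi,t$;\\
(c) $\beta_{\xi,t}\in\P^*_{2,1}$ for all $\xi,t$.
\end{lem}
\proof Let $\chi$ be the indicator function of a ball and $I$ a bounded interval. The map $L_\chi:\psi\mapsto\chi e^{-isA}\psi$ is compact from $L^2$ to $L^2(I\times\rz^d)$. Indeed, for $U=0$, the part $|s-s'|>\tau$ of the kernel of $L_\chi L_\chi^*$ is Hilbert--Schmidt, and the rest has norm at most $2\tau$. The general case follows because $s\mapsto e^{-is\Delta}e^{-isA}$ is Lipschitz in norm, hence a uniform limit of step functions.

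Assume (a), and write $\xi_s=e^{-isA}\xi$. The kernel of $\beta_{\xi,t}$ is the restriction to $\bigvee^2\Z$ of
$$
\mathcal T=\int_0^te^{isA}(\la\xi_s|\otimes I)\,Ve^{-is(A_1+A_2)}\,ds\,.
$$
Since $\chi(x_1)$ commutes with $V$,
$$
\|\mathcal T((1-\pi_J)\otimes I)\|\leq\|V\|_\infty\Big(|t|\sup_{|s|\leq|t|}\|(1-\chi)\xi_s\|+|t|^{1/2}\|\xi\|\,\|L_\chi(1-\pi_J)\|\Big)\,.
$$
This tends to zero as $J\to\infty$ and then $\chi\uparrow1$. Next, $\mathcal T(\pi_J\otimes I)$ is a finite sum of operators $\la e|\otimes\int_0^te^{isA}\omega_se^{-isA}ds$, where $\omega_s$ is the multiplication by $V*(\bar\xi_s\,e^{-isA}e)$. By (a) and the density of $C_0^\infty$ in $L^1$, these functions tend to zero at infinity, uniformly in $s$. Up to a small error in norm we may replace $\omega_s$ by $\omega_s\chi$, and the integral then factors through $L_\chi$. This proves (b), and (b) implies (c).

Assume (c). Let $u\in L^2$, $v\in C_0^\infty$ and $v_n=v(\cdot-y_n)$ with $|y_n|\to\infty$. By Lemma~\ref{l.star}, $\beta_{\xi,t}(\lambda u+\lambda'v_n)\to\beta_{\xi,t}(\lambda u)$ for all $\lambda,\lambda'\in\cz$. So the coefficient of $\lambda|\lambda'|^2$ tends to zero. With $u_s=e^{-isA}u$, this coefficient is
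$$\int_0^t\!\!\int\big(V*(\bar\xi_su_s)\big)\,|e^{-isA}v_n|^2\,dx\,ds$$
plus an exchange term. The exchange term tends to zero, because $\bar\xi_s(x)V(x-y)u_s(y)$ is a Hilbert--Schmidt kernel and $v_n\rightharpoonup0$. As $s\to0$, we have $|e^{-isA}v_n|^2-|v_n|^2\to0$ in $L^1$, uniformly in $n$. Dividing by $t$ and letting $t\to0$, we obtain
\begin{equation}\label{direct}
\lim_{n\to\infty}\int\big(V*(\bar\xi u)\big)\,|v_n|^2\,dx=0\,.
\end{equation}
The function $V*(\bar\xi u)$ is uniformly continuous. Taking for $|v|^2$ an approximate identity gives (a). \fin

The next lemma is essentially contained in \cite{AN3}.
\begin{lem}\label{l.mass}
Let $(\rho_n)$ have the Wigner measure $\mu$. Then $(P_1)$ implies
\begin{equation}\label{tight}
\lim_{J\to\infty}\limsup_{n\to\infty}\Tr[\rho_n\dG(1-\pi_J)]=0\,.
\end{equation}
If all moments of $N$ are bounded, then (\ref{tight}) implies that (\ref{comp}) holds for every $b\in\P_{p,q}$, and in particular that $(P_1)$ holds.
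\end{lem}
\proof Up to $O(\eps)$, $\dG(\pi_J)$ is a finite sum of squares of field operators, each of which converges in law. By Fatou's lemma, $\liminf_n\Tr[\rho_n\dG(\pi_J)]\geq\int\|\pi_Jz\|^2d\mu$, which gives (\ref{tight}). For the second claim, note that $1-\pi_J^{\otimes p}$ is at most the sum of the $p$ one-particle operators $1-\pi_J$. With (\ref{wick}) and the Cauchy--Schwarz inequality this gives
$$|\Tr[\rho_n(b-b\circ\pi_J)^{Wick}]|\leq C_b\,\Tr[\rho_n\dG(1-\pi_J)]^{1/2}.$$
Now apply (\ref{comp}) to $b\circ\pi_J$ and let $J\to\infty$. \fin

\section{Uniform smoothing estimates}
Fix $T>0$ and $R_0<R_*$, and let $R\leq R_0$. In this section $n$ is a number of particles. Constants never depend on $\eps$, $n$, $R$ or the state.

In $(B)$ put $V_s=0$, $V_b=V$ and $\D=\Z$. In $(S)$ put $\D=H^1(\rz^d)$ and write $V=V_s+V_b$, where both parts are real and even, $V_b$ is bounded, and $V_s$ is a finite measure. For $d\geq2$ we take $V_s=V1_{|V|>M_0}$ with $M_0$ large. We denote by $\|V_s\|$ the total variation for $d=1$, the $L^\sigma$ norm for $d=2$, and the $L^{d/2,\infty}$ norm for $d\geq3$. In the last case we choose $M_0$ so that $R_0\|V_s\|<c_d$.

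For $d\geq2$ let $w_s$ be the multiplication by $|V_s|^{1/2}(x_1-x_2)$. For $d=1$ let
$$
(\gamma_r\psi)(x)=\psi(x+r/2,\,x-r/2)\,,\qquad w_s\psi=(\gamma_r\psi)_{r\in\rz}\in L^2\big(|V_s|(dr);L^2(\rz)\big)\,.
$$
With $w=w_s\oplus\|V_b\|^{1/2}I$ we have $V=w^*\Sigma w$, where $\|\Sigma\|\leq1$. For a pair $a=\{i,j\}$, $w_a$ denotes $w$ acting on the variables $i,j$.

By Sobolev's inequalities, $\|w_s\psi\|^2\leq C_d\|V_s\|\,\|\nabla_1\psi\|^2$ for $d\geq3$, and $w_s$ is infinitesimally $\nabla_1$-bounded for $d\leq2$. In particular
\begin{equation}\label{xi}
\|w(\xi\otimes\phi)\|\leq C\|\xi\|_{\D}\|\phi\|\,.
\end{equation}
For $\eps n\leq R_0$ and $S\subset\{1,\dots,n\}$, define on the full tensor product $\Z^{\otimes n}$
$$
H^S=\sum_{j=1}^nA_j+\eps\sum_{c\cap S=\emptyset}w_c^*\Sigma w_c\,,
$$
where $c$ runs over pairs. The particles in $S$ are free, and $H^\emptyset$ generates the true dynamics. In $(S)$, with $c_d$ small, all the $H^S$ are form sums with form domain $H^1(\rz^{dn})$.

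We shall use Kato's inequality \cite{Kat}. Let $H$ be self-adjoint and bounded below, let $w$ be bounded on its form domain, and suppose $\|w(H-\zeta)^{-1}w^*\|\leq K$ whenever $\Im\zeta=\lambda>0$. Then
\begin{equation}\label{kato}
\int_\rz e^{-2\lambda|t|}\|we^{-itH}\psi\|^2dt\leq2K\|\psi\|^2\,.
\end{equation}
Indeed, with $\mathcal G(E)=2\,\Im(H-E-i\lambda)^{-1}\geq0$, the left side equals $\frac1{2\pi}\int\|w\mathcal G(E)\psi\|^2dE$, and $\|w\mathcal G(E)\psi\|^2\leq2K\la\psi,\mathcal G(E)\psi\ra$.

The first lemma concerns at most four particles. Its proof adapts arguments of Iorio and O'Carroll \cite{IO} and, at the endpoint, of Keel and Tao \cite{KT}; see also \cite{Hong}.

\begin{lem}\label{l.few}
Assume $(S)$. For pairs $a,b$ let $h=\sum_{j\in a\cup b}A_j$, and set
$$K(\lambda)=\sup_{a,b}\ \sup_{\Im\zeta=\lambda}\|w_a(h-\zeta)^{-1}w_b^*\|\,.$$
Then $\limsup_{\lambda\to\infty}K(\lambda)$ vanishes for $d\leq2$, and is at most $C_d\|V_s\|$ for $d\geq3$.
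\end{lem}
\proof Suppose first that $U=0$ and $w=w_s$. We use $(h-\zeta)^{-1}=i\int_0^\infty e^{i\zeta t}e^{-ith}dt$. The computations are justified by inserting $e^{-\tau' h}$ and letting $\tau'\downarrow0$.

Let $a\cap b\neq\emptyset$. For functions $W,W'$ of the relative variables and $1\leq p\leq\infty$,
\begin{equation}\label{disp}
\|W_ae^{-ith}W'_b\|\leq C|t|^{-\frac d{2p}}\|W\|_{L^{2p}}\|W'\|_{L^{2p}}\,.
\end{equation}
For $a=b$ this is the dispersive estimate in the relative variable. For $a=\{1,2\}$ and $b=\{1,3\}$, move $e^{it\Delta_2}$ to the right and $e^{it\Delta_3}$ to the left, and use the dispersive estimate in $x_1$ for fixed $x_2,x_3$. For $d=1$ the same argument bounds the propagator between two traces $\gamma_r,\gamma_{r'}$ by $C|t|^{-1/2}$. Integration in $t$ gives $O(\lambda^{-1/2})$ for $d=1$ and $O(\lambda^{1/\sigma-1})$ for $d=2$.

For $d\geq3$, normalize $\|V_s\|=1$ and split $W=|V_s|^{1/2}$ into the pieces $W_k=W1_{2^k\leq W<2^{k+1}}$, $k\in\mathbb Z$. They satisfy $\|W_k\|_\infty\leq2^{k+1}$ and $\|W_k\|_2\leq C2^{k(1-d/2)}$. By (\ref{disp}) and a $TT^*$ argument,
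$$
\int_\rz\|W_{k,a}e^{-ith}\psi\|^2dt\leq C\|\psi\|^2\int_\rz\min\big(2^{2k},2^{k(2-d)}|t|^{-d/2}\big)\,dt\leq C\|\psi\|^2.
$$
For $k\geq l$, cut the time integral at $\tau=2^{-k-l}2^{(k-l)/2}$. Use the last bound for $t<\tau$ and (\ref{disp}) with $p=1$ for $t>\tau$. This gives
$$
\|W_{k,a}(h-\zeta)^{-1}W_{l,b}\|\leq C\tau^{1/2}2^l+C\big(\tau2^{k+l}\big)^{1-d/2}\leq C2^{-|k-l|/4}.
$$
The case $k<l$ follows by taking adjoints. The $W_k$ have disjoint supports, so Schur's test gives $\|W_a(h-\zeta)^{-1}W_b\|\leq C_d$ for all $\lambda>0$.

Now let $a=\{1,2\}$ and $b=\{3,4\}$. Operators acting on different variables commute, so
$$
|\la f,w_ae^{-ith}w_b^*g\ra|\leq\|w_be^{it(A_3+A_4)}f\|\ \|w_ae^{-it(A_1+A_2)}g\|\,.
$$
The Cauchy--Schwarz inequality and (\ref{kato}), at height $\lambda/2$, reduce this case to the case $a=b$.

It remains to restore $U$ and the bounded component of $w$. Let $\R_0$ and $\R$ be the resolvents without and with the potential $\mathbf U=\sum_jU(x_j)$. We have $\|w_{s,a}\R_0\|^2=\lambda^{-1}\|w_{s,a}(\Im\R_0)w_{s,a}^*\|=O(\lambda^{-1})$, the same bound for $\R_0^*$, and $\|\R\|\leq\lambda^{-1}$. By the identity $\R=\R_0-\R_0\mathbf U\R_0+\R_0\mathbf U\R\mathbf U\R_0$, all the additional terms are $O(\lambda^{-1/2})$. \fin

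If $c_d$ is small enough, we can therefore fix $\lambda$ such that $K=K(\lambda)$ satisfies $32R_0K\leq1$. The next lemma is the key estimate.

\begin{lem}\label{l.chain}
Assume $(S)$ and $\eps n\leq R_0$. For all $S\subset\{1,\dots,n\}$, all pairs $a,b$ and $\Im\zeta=\lambda$,
$$\|w_a(H^S-\zeta)^{-1}w_b^*\|\leq2K\,.$$
\end{lem}
\proof Write $\R^S=(H^S-\zeta)^{-1}$. We argue by downward induction on the cardinality of $S$. Given $a$ and $b$, let $S'=S\cup a\cup b$. Then $H^{S'}$ is the sum of $\sum_{j\in a\cup b}A_j$ and of a self-adjoint operator acting on the other variables. The spectral theorem for the latter operator gives
\begin{equation}\label{base}
\|w_a\R^{S'}w_b^*\|\leq K\,.
\end{equation}
If $S'=S$, in particular if $S=\{1,\dots,n\}$, we are done. Otherwise the lemma holds for $S'$. Let $\mathcal E$ be the set of pairs which meet $S'$ but not $S$. It has at most $4n$ elements, and for every pair $c$,
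$$
w_c\R^Sw_b^*=w_c\R^{S'}w_b^*-\eps\sum_{c'\in\mathcal E}\big(w_c\R^{S'}w_{c'}^*\big)\,\Sigma\,\big(w_{c'}\R^Sw_b^*\big)\,.
$$
The number $x=\max_c\|w_c\R^Sw_b^*\|$ is finite, since $\R^S$ maps $H^{-1}$ to $H^1$. The induction hypothesis gives $x\leq2K+8\eps nKx\leq2K+x/4$, so $x\leq8K/3$. Now take $c=a$ and use (\ref{base}) for the first term. We get $\|w_a\R^Sw_b^*\|\leq K+x/4\leq2K$. \fin

\begin{remark}\rm
For $d\geq3$, $U=0$ and $V=V_s\in L^{d/2,\infty}$, the two proofs work for every $\lambda>0$. Hence
$$\int_\rz\big\||V|^{1/2}(x_1-x_2)e^{-itH^\emptyset}\psi\big\|^2dt\leq C_d\|V\|\,\|\psi\|^2\qquad\mbox{whenever}\quad\eps n\|V\|\leq c_d\,.$$
A perturbation argument over all the pairs at once, as in \cite{IO} and \cite{Hong}, requires $\eps n^2\|V\|$ to be small.
\end{remark}

For a function $G$ on $[0,T]$ with values in a normed space, let $\Var(G)$ be the supremum of $(\sum_j\|G(t_{j+1})-G(t_j)\|^2)^{1/2}$ over all subdivisions. For a state $\rho$ with evolution $\rho(t)$, put
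$$
\tilde\rho(t)=e^{it\dG(A)/\eps}\rho(t)e^{-it\dG(A)/\eps},\qquad E_t(c)=\Tr[\tilde\rho(t)c^{Wick}]\,.
$$
In $(S)$, we call a state \emph{regular} if it is a finite mixture of vectors with components in $H^1$. In $(B)$ every state is called regular. For $\psi\in\bigvee^n\Z$ we write $\psi(t)=e^{-itH^\emptyset}\psi$ and $\psi^{[k]}(t)=e^{itH^{\{1,\dots,k\}}}\psi(t)$.

\begin{lem}\label{l.var}
Let $\psi\in\bigvee^n\Z$ be regular, with $\eps n\leq R$. Then
$$\int_0^T\|w_{12}\psi(t)\|^2dt\leq C\|\psi\|^2,\qquad\Var(\psi^{[k]})\leq CkR\|\psi\|\,.$$
For a regular $R$-localized state, the function $t\mapsto E_t$, with values in the dual of $\P_{p,q}$, satisfies $\Var(E)\leq C_{p,q}R^{1+(p+q)/2}$.
\end{lem}
\proof Let $S=\{1,\dots,k\}$. We have $\int_0^T\|w_ce^{-itH^S}\phi\|^2dt\leq C\|\phi\|^2$ for every $\phi$ and $c$. This follows from Lemma~\ref{l.chain} and (\ref{kato}) in $(S)$, and from the boundedness of $w$ in $(B)$. The case $k=0$ is the first bound. For $\phi$ in the form domain (any $\phi$ in $(B)$), Duhamel's formula reads
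$$
\la\phi,\psi^{[k]}(t)-\psi^{[k]}(s)\ra=-i\eps\sum_{c\cap S\neq\emptyset}\int_s^t\la w_ce^{-i\tau H^S}\phi,\Sigma w_c\psi(\tau)\ra\,d\tau\,.
$$
There are at most $kn$ terms and $\psi$ is symmetric, so $\|\psi^{[k]}(t)-\psi^{[k]}(s)\|\leq CkR\|w_{12}\psi\|_{L^2(s,t)}$. Squaring and summing gives the second bound.

For a vector state $\oplus_n\Psi_n$ and $c\in\P_{p,q}$,
\begin{equation}\label{frame}
E_t(c)=\sum_m\kappa_m^{p,q}\,\big\la\Psi_{m+q}^{[q]}(t),(\tilde c\otimes I^{\otimes m})\Psi_{m+p}^{[p]}(t)\big\ra\,.
\end{equation}
Indeed, passing from the interaction picture to these vectors applies the same unitary operator to the last $m$ variables on both sides. In the nonzero terms $\kappa_m^{p,q}\leq R^{(p+q)/2}$, and the last bound follows. Mixed states are handled by convexity. \fin

The delta potential requires one more estimate. It is a simple case of the transfer principle for functions of bounded quadratic variation, see \cite{HHK}.

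\begin{lem}\label{l.trace}
Assume $(S)$ with $d=1$, and let $h=A_1+A_2$. Let $\mathcal K$ be a Hilbert space and let $G:[0,T]\to H^1(\rz^2)\otimes\mathcal K$ be continuous. Put $[G]=\|G(0)\|+\Var(G)$, computed in the norm of $L^2(\rz^2)\otimes\mathcal K$. Then
$$
\|\gamma_re^{-ith}G(t)\|_{L^2(0,T)}\leq C[G]\,,\qquad\|(\gamma_r-\gamma_{r'})e^{-ith}G(t)\|_{L^2(0,T)}\leq C|r-r'|^{1/4}[G]\,.
$$
\end{lem}
\proof Let first $G=\psi$ be constant and $U=0$. The dispersive estimate and $TT^*$ give $\|\gamma_re^{-ith}\psi\|_{L^2(I)}\leq C|I|^{1/4}\|\psi\|$ for every interval $I$. Plancherel's theorem in $t$ gives
$$\|(\gamma_r-\gamma_{r'})e^{-ith}\psi\|^2_{L^2(\rz)}\leq C\sup_{p\neq0}\frac{|e^{ipr}-e^{ipr'}|^2}{|p|}\,\|\psi\|^2\leq C|r-r'|\,\|\psi\|^2.$$
Let $(L,\alpha)$ be either $(\gamma_r,1)$ or $(\gamma_r-\gamma_{r'},|r-r'|^{1/4})$. In both cases we obtain $\|Le^{-ith}\psi\|_{L^2(I)}\leq C\alpha|I|^{1/8}\|\psi\|$ for $I\subset[0,T]$. By Duhamel's formula this remains true for bounded $U$.

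Let $G_j$ be the step function obtained by freezing $G$ at the left ends of the dyadic subintervals of length $2^{-j}T$. The nonzero values of $G_{j+1}-G_j$ are increments of $G$ over disjoint intervals. Hence
$$\|Le^{-ith}(G_{j+1}-G_j)\|_{L^2(0,T)}\leq C\alpha2^{-j/8}\Var(G)\,.$$
Since $G_j\to G$ uniformly in $H^1\otimes\mathcal K$, summing over $j$ concludes the proof. \fin

We regularize $V_s$ by setting $V_s^M=V_s1_{|V_s|\leq M}$ for $d\geq2$, and $V_s^M=V_s*\varphi_M$ with $\varphi_M=\frac M21_{[-1/M,1/M]}$ for $d=1$. Thus $V_s^M\in L^1\cap L^\infty$. For any interaction $V'$ and $\xi\in\D$, write
$$
b^{V'}_{\xi,t}(z)=\big\la e^{-itA}\xi\otimes e^{-itA}z,\ V'(e^{-itA}z)^{\otimes2}\big\ra\,.
$$
When $V'$ is singular, $E_t(fb^{V'}_{\xi,t})$ is defined for regular states by reading (\ref{wick}) as a quadratic form.

\begin{lem}\label{l.eq}
Let $\rho$ be regular and $R$-localized. Let $f$ be the monomial (\ref{mono}), with $\xi_i,\eta_j\in\D$, and let $\xi\in\D$.\\
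(i) The function $t\mapsto E_t(fb^V_{\xi,t})$ is bounded in $L^2(0,T)$, uniformly in $\eps$ and $\rho$.\\
(ii) There are $\alpha_M\to0$, independent of $\eps,R,\rho$, such that
$$\int_0^T\big|E_t\big(f\,b^{V_s-V_s^M}_{\xi,t}\big)\big|\,dt\leq\alpha_MR^{(k+l+3)/2}\,.$$
(iii) Let $f_i$ and $f^j$ denote $f$ without the factor $\la\xi_i,z\ra$ and $\la z,\eta_j\ra$ respectively. Then
$$
\frac d{dt}E_t(f)=-i\sum_{i'=1}^kE_t\big(f_{i'}\,b^V_{\xi_{i'},t}\big)+i\sum_{j=1}^lE_t\big(f^j\,\overline{b^V_{\eta_j,t}}\big)+r_\eps(t)\,,
$$
where $\|r_\eps\|_{L^2(0,T)}\leq C\eps$, and $r_\eps=0$ if $k,l\leq1$.
\end{lem}
\proof It suffices to treat vector states. As in (\ref{frame}), with $h=A_1+A_2$,
$$
E_t(fb^{V'}_{\xi,t})=\sum_m\kappa_m^{k+2,l+1}\big\la e^{-ith}F_m(t),V'_{12}\,e^{-ith}G_m(t)\big\ra\,.
$$
Here $G_m$ is $\Psi^{[k+2]}_{m+k+2}$ contracted with $\xi_1,\dots,\xi_k$ in the variables $3,\dots,k+2$. Likewise $F_m=\xi\otimes F_m'$, where $F_m'$ is $\Psi^{[l+1]}_{m+l+1}$ contracted with $\eta_1,\dots,\eta_l$ in the variables $2,\dots,l+1$. We have $\|we^{-ith}G_m(t)\|\leq C\|w_{12}\Psi_{m+k+2}(t)\|$, and $\|we^{-ith}F_m(t)\|\leq C\|\Psi_{m+l+1}\|$ by (\ref{xi}). Lemma~\ref{l.var} and the Cauchy--Schwarz inequality give (i).

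For (ii) with $d\geq2$, the norm in (\ref{xi}) is replaced by
$$\big\|\big(|V_s|1_{|V_s|>M}\big)*|e^{-itA}\xi|^2\big\|_{L^\infty}^{1/2}\,.$$
As a seminorm of $e^{-itA}\xi$, this is bounded by the $H^1$ norm uniformly in $M$. It tends to zero on $C_0^\infty$, because $V_s\in L^1$. It therefore tends to zero uniformly on the compact set $\{e^{-itA}\xi:0\leq t\leq T\}$ of $H^1$. For $d=1$,
$$V_s-V_s^M=\iint(\gamma_r^*\gamma_r-\gamma_{r+y}^*\gamma_{r+y})\,\varphi_M(y)\,dy\,V_s(dr)\,.$$
By Lemma~\ref{l.var}, $[F_m]\leq C\|\Psi_{m+l+1}\|$ and $[G_m]\leq C\|\Psi_{m+k+2}\|$. Lemma~\ref{l.trace} then gives (ii) with $\alpha_M=CM^{-1/4}$.

For (iii), write $E_t(f)=\sum_m\kappa_m^{k,l}\la\phi'_m(t),\phi_m(t)\ra$. Here $\phi_m(t)$ is $\Psi_{m+k}(t)$ contracted with $\Xi_t=\otimes_ie^{-itA}\xi_i$, and $\phi_m'(t)$ is defined similarly with the $\eta_j$. In $(S)$ these functions belong to $C(H^1)\cap C^1(H^{-1})$, and
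$$
i\partial_t\phi_m=H^\emptyset\phi_m+\eps\sum_{c\cap\{1,\dots,k\}\neq\emptyset}(\la\Xi_t|\otimes I^{\otimes m})\,V_c\Psi_{m+k}(t)\,.
$$
In $(B)$ the same equation holds in Duhamel form. The $m$-body Hamiltonian $H^\emptyset$ cancels in the derivative of $\la\phi_m',\phi_m\ra$. For each $i\leq k$, the $m$ pairs $\{i,j\}$ with $j>k$ contribute equally. Since $\eps m\,\kappa_m^{k,l}=\kappa_{m-1}^{k+1,l+1}$, they give the first sum in (iii), and $\phi_m'$ gives the second. The pairs contained in $\{1,\dots,k\}$ or $\{1,\dots,l\}$ give $r_\eps$, which is estimated as in (i). \fin

\section{Proof of Thm.~\ref{main}}\label{s.proof}
We first recall the Cauchy theory in $(S)$. Let
$$(Y,\theta)=\big(L^1,\tfrac14\big),\qquad\big(L^{\frac{2\sigma}{\sigma+1}},\tfrac{\sigma-1}{2\sigma}\big),\qquad\big(L^{\frac{2d}{d+2},2},0\big)$$
for $d=1$, $d=2$ and $d\geq3$ respectively, and let $X$ be the dual of $Y$. On a short interval $[0,\tau]$, consider
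\begin{equation}\label{duh}
z_t=e^{-itA}z_0-i\int_0^te^{-i(t-s)A}(g_1+g_2)(s)\,ds\,,\qquad g_1\in L^2_tY,\quad g_2\in L^1_tL^2.
\end{equation}
The Strichartz estimates, in the Lorentz form of \cite[Thm.~10.1]{KT}, give $z\in C_tL^2\cap L^2_tX$ and
$$
\|z\|_{L^\infty_tL^2}+\tau^{-\theta}\|z\|_{L^2_tX}\leq C\big(\|z_0\|+\tau^\theta\|g_1\|_{L^2_tY}+\|g_2\|_{L^1_tL^2}\big)\,.
$$
The bounded potential $U$ is absorbed for small $\tau$, so $C$ does not depend on it. By density,
\begin{equation}\label{mass}
\|z_t\|^2-\|z_0\|^2=2\,\Im\int_0^t\la z_s,g_1(s)+g_2(s)\ra\,ds\,.
\end{equation}
The inequalities of Young and H\"older give $\|(V_s*(uv))z\|_Y\leq C\|V_s\|\,\|u\|\,\|v\|\,\|z\|_X$. For $\|z_0\|^2\leq R_0$, the map defined by (\ref{hartree}) therefore has Lipschitz constant $C'R_0(\tau^{2\theta}\|V_s\|+\tau\|V_b\|)$ on the ball of radius $2CR_0^{1/2}$ for the norm above. It is a contraction of this ball if $c_d$ and $\tau$ are small. Any solution in $C_tL^2\cap L^2_tX$ conserves the mass, and lies in this ball on a sufficiently short interval. Hence (\ref{hartree}) has a unique global solution in $C_tL^2\cap L^2_{t,loc}X$, which depends continuously on $z_0$. This defines $\F_t$.

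Put $\NN(z)=\|z\|_{L^4}^2$ for $d=1$, and $\NN(z)=\|w_sz^{\otimes2}\|$ for $d\geq2$. Then
\begin{equation}\label{nonlin}
\|(V_s*|z|^2)z\|_Y\leq C\|z\|\,\NN(z)\,.
\end{equation}
For $d=1$ this follows from $\|V_s*|z|^2\|_{L^2}\leq\|V_s\|\NN(z)$. For $d\geq2$, bound the function by the product of $(|V_s|*|z|^2)^{1/2}$, which lies in $L^{2\sigma}$ or $L^{d,\infty}$, and of $(|V_s|*|z|^2)^{1/2}|z|$, whose $L^2$ norm is $\NN(z)$. In $(B)$ all the terms involving $V_s$, $\NN$ or $g_1$ are absent from what follows.

\bigskip
\noindent{\bf Proof of (i).} We treat $t\in[0,T]$. Negative times are handled in the same way.

\smallskip
\noindent\emph{Step 1: localization.} Given $\alpha>0$, $(H)$ provides $R<R_*$ with $\Tr[\rho_n1_{N\leq R}]\geq1-\alpha$ for large $n$. The normalized compression of $\rho_n$ to $\{N\leq R\}$ is within $2\sqrt\alpha$ of $\rho_n$ in trace norm. Approximate it, with an error tending to zero, by a regular $R$-localized state $\rho_n^R$. Along a subsequence of any given subsequence, $(\rho_n^R)$ has a Wigner measure $\mu^R$.

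The total variation of $\mu-\mu^R$ is at most $2\sqrt\alpha$. This is \cite[Prop.~2.10]{AN3}, whose proof only uses $\|b^{Weyl}\|\leq\|b\|_\infty+O(\eps)$ for cylindrical Schwartz functions $b$. In particular $\mu$ is carried by $\{\|z\|^2<R_*\}$. The quantum dynamics and the push-forward do not increase these distances. Moreover (\ref{tight}) passes from $\rho_n$ to $\rho_n^R$, because $\dG(1-\pi_J)$ is nonnegative and commutes with $N$. By Lemma~\ref{l.mass}, so does $(P_1)$.

Since $\alpha$ is arbitrary, it suffices to prove (i), along a subsequence, for regular $R$-localized states. We take $R_0=R$, and write $E^n_t$ for the functional associated with $\rho_n$.

\smallskip
\noindent\emph{Step 2: extraction.} Fix an orthonormal basis $(e_j)$ contained in $\D$, with coordinates $z_j=\la e_j,z\ra$. By Lemma~\ref{l.eq} (i) and (iii), the functions $t\mapsto E^n_t(f)$ are equicontinuous for each polynomial $f$ in the $z_j,\bar z_j$. After a diagonal extraction, $\tilde\rho_n(t)$ has a Wigner measure $\mu_t$ on $B_R$ for every $t\in[0,T]$, with moments continuous in $t$. Put $d\nu=d\mu_t\,dt$. We claim that
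\begin{equation}\label{apriori}
\int\NN(e^{-itA}z)^2\,d\nu<\infty\,.
\end{equation}
Let $B_M$ be the multiplication by $\varphi_M(x_1-x_2)$ for $d=1$, and by $|V_s^M|(x_1-x_2)$ for $d\geq2$. Let $c_M(z)=\la z^{\otimes2},B_Mz^{\otimes2}\ra$. Lemmas~\ref{l.var} and \ref{l.trace} give $\int_0^T\Tr[\rho_n(t)c_M^{Wick}]\,dt\leq C$, uniformly in $n$ and $M$. The operator $B_M$ is an increasing strong limit of nonnegative finite rank operators. So (\ref{comp}) and Fatou's lemma give $\int c_M(e^{-itA}z)\,d\nu\leq C$. Since $\NN^2\leq\liminf_Mc_M$, the claim follows.

In particular $b^{V_s}_{\xi,t}(z)$ is defined $\nu$-almost everywhere for $\xi\in\D$. It is the pointwise limit of $b^{V_s^M}_{\xi,t}(z)$, with the common bound $C\|\xi\|_\D\|z\|\,\NN(e^{-itA}z)$. The convergence therefore holds in $L^1(\nu)$.

\smallskip
\noindent\emph{Step 3: the terms which pass to the limit.} Let $V'$ be a bounded interaction satisfying $(C)$. Let $f$ be a monomial in the coordinates, $\xi\in\D$, and $I\subset[0,T]$ an interval. We claim that
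\begin{equation}\label{limit}
\lim_{n\to\infty}\int_IE^n_t\big(fb^{V'}_{\xi,t}\big)\,dt=\int_I\int fb^{V'}_{\xi,t}\,d\mu_t\,dt\,.
\end{equation}
The variation bound of Lemma~\ref{l.var} also holds for the functionals $c\mapsto\int c\,d\mu_t$. This follows from (\ref{comp}) for compact kernels, and then for all kernels since $c\circ\pi_J\to c$ boundedly on $B_R$.

Cut $I$ into $L$ intervals $I_j$ of length $\tau$, with left ends $t_j$. On $I_j$, replace $E^n_t$ by $E^n_{t_j}$ and $\mu_t$ by $\mu_{t_j}$. The error on the left of (\ref{limit}) is at most
$$
C\int_0^\tau\sum_j\|E^n_{t_j+s}-E^n_{t_j}\|\,ds\leq C\tau L^{1/2}\Var(E^n)\leq CL^{-1/2}\,,
$$
and the same bound holds on the right. By $(C)$, the polynomials $\int_{I_j}b^{V'}_{\xi,t}\,dt$ belong to $\P^*_{2,1}$. Lemma~\ref{l.star} (i) shows that the two frozen expressions agree in the limit $n\to\infty$. Letting $L\to\infty$ proves (\ref{limit}).

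By Lemma~\ref{l.pot}, (\ref{limit}) applies to $V'=V_s^M$. Letting $M\to\infty$ with Lemma~\ref{l.eq} (ii) and Step~2, we see that \emph{(\ref{limit}) always holds for $V'=V_s$.}

\smallskip
\noindent\emph{Step 4: the continuity equation.} Consider the fields $g=\sum_{j\leq J}g_j(t,z)e_j$, where each $g_j$ is a linear combination of functions $1_I(t)f(z)$ as above. They are dense in $L^2(\nu;\Z)$. After another extraction, the limit
$$
\Lambda(g)=\lim_{n\to\infty}\int_0^T\sum_jE^n_t\big(\bar g_j\,b^{V_b}_{e_j,t}\big)\,dt
$$
exists for all of them. For bounded kernels, $c_1^{Wick}c_2^{Wick}=(c_1c_2)^{Wick}+O(\eps)$ on $\{N\leq R\}$ \cite[Prop.~2.4]{AN3}. Put $V_b(t)=e^{it(A_1+A_2)}V_be^{-it(A_1+A_2)}$. The polynomial $\sum_{j\leq J}|b^{V_b}_{e_j,t}|^2$ is the expectation of $V_b(t)_{12}(\pi_J)_1V_b(t)_{13}$ in $z^{\otimes3}$, so its norm is at most $\|V_b\|^2$. The Cauchy--Schwarz inequality and (\ref{comp}) now give $|\Lambda(g)|\leq C\|g\|_{L^2(\nu;\Z)}$. Hence
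$$\Lambda(g)=\int\la g,v\ra\,d\nu\qquad\mbox{for some Borel field }v\in L^2(\nu;\Z)\,.$$

Passing to the limit in Lemma~\ref{l.eq} (iii), we find for every real polynomial $f$ in the coordinates
$$
\int f\,d\mu_t-\int f\,d\mu_0=\int_0^t\!\!\int2\,\Re\sum_jc_j\,\partial_{z_j}f\ d\nu\,,\qquad c_j(s,z)=-i\big(b^{V_s}_{e_j,s}(z)+\la e_j,v(s,z)\ra\big)\,.
$$
Each $c_j$ is in $L^1(\nu)$. Since the coordinates are bounded on $B_R$, the identity extends to $C^1$ functions of finitely many coordinates.

We apply the superposition principle of Ambrosio and Trevisan \cite[Thm.~7.1]{AT}. It states that a weakly continuous curve of probability measures on $\rz^\infty$, solving a continuity equation whose Borel velocity field has integrable components, is the family of time marginals of a probability measure on integral curves of the field. We obtain a probability measure on coordinatewise continuous paths $y$, with marginals $\mu_t$, such that almost surely
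$$y_j(t)=y_j(0)+\int_0^tc_j(s,y(s))\,ds\qquad\mbox{for all $j$ and $t$.}$$
Almost every path stays in $B_R$. Set $z_t=e^{-itA}y(t)$ and
$$g_1(t)=(V_s*|z_t|^2)z_t\,,\qquad g_2(t)=e^{-itA}v(t,y(t))\,.$$
By (\ref{apriori}), (\ref{nonlin}) and Fubini's theorem, $g_1\in L^2_tY$ and $g_2\in L^2_tL^2$ almost surely. The equations for the $y_j$ then say that $z$ satisfies (\ref{duh}). So $z\in C_tL^2\cap L^2_tX$. As $\la z_t,g_1(t)\ra$ is real, averaging (\ref{mass}) over the paths gives
\begin{equation}\label{balance}
\int\|z\|^2d\mu_t-\int\|z\|^2d\mu_0=2\,\Im\int_0^t\!\!\int\la z,v\ra\,d\nu\,.
\end{equation}

\smallskip
\noindent\emph{Step 5: identification of the field.} It remains to prove that (\ref{limit}) holds for $V'=V_b$. Indeed, this gives $\la e_j,v(t,z)\ra=b^{V_b}_{e_j,t}(z)$ almost everywhere. Almost every path $z$ then solves (\ref{hartree}) in the uniqueness class, so that $\mu_t=(e^{itA}\F_t)_*\mu$. Undoing the interaction picture gives (i).

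Suppose that $(C)$ holds. In $(S)$, the finite measure $V_s$ satisfies $(C)$, hence so does $V_b$. In both settings Step~3 applies to $V_b$.

Suppose that $(P_1)$ holds. Let $\bar N=\lim_n\Tr[\rho_nN]$, and let $\ell(t)=\bar N-\int\|z\|^2d\mu_t\geq0$ be the lost mass, so that $\ell(0)=0$. We estimate $\ell$ in the spirit of \cite{KnPi}. Write $\pi=\pi_J$, $\pi^\perp=1-\pi$, and take $g=1_{[0,t]}\,\pi z$. Then $\sum_j\bar g_jb^{V_b}_{e_j,s}$ is the expectation in $z^{\otimes2}$ of
$$
(\pi\otimes I)V_b(s)=D_\pi(s)+(\pi\otimes\pi^\perp)V_b(s)(1-\pi\otimes\pi)\,,
$$
where
$$D_\pi(s)=(\pi\otimes\pi)V_b(s)+(\pi\otimes\pi^\perp)V_b(s)(\pi\otimes\pi)\,.$$
The operator $D_\pi(s)$ has finite rank, so (\ref{comp}) applies to it. By (\ref{wick}) and the Cauchy--Schwarz inequality, the other term contributes at most $\sqrt2R\|V_b\|\,\Tr[\tilde\rho_n(s)\dG(\pi^\perp)]$. Therefore
$$
\Big|\int_0^t\!\!\int\big(\la\pi z,v\ra-\la z^{\otimes2},D_\pi(s)z^{\otimes2}\ra\big)\,d\nu\Big|\leq C\int_0^t\Big(\bar N-\int\|\pi z\|^2d\mu_s\Big)ds\,.
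$$
As $J\to\infty$, $D_\pi(s)$ converges strongly to $V_b(s)$, whose expectation is real. With (\ref{balance}) this gives $\ell(t)\leq C\int_0^t\ell(s)\,ds$, and so $\ell\equiv0$. Thus $(P_1)$ holds at all times. Lemma~\ref{l.mass} and dominated convergence give (\ref{limit}) for $V_b$. \fin

\noindent{\bf Proof of (ii).} Fix $0<R_0<R_*$. If $(C)$ fails, then it fails for $V_b$. Using Lemma~\ref{l.pot} in $(S)$, we find in both settings $\xi$ and $t$ such that
$$\beta=\int_0^tb^{V_b}_{\xi,s}\,ds\notin\P^*_{2,1}\,.$$
We may assume $\xi\in\D$, because $\P^*_{2,1}$ is norm closed. We treat the case $t>0$ and take $T=t$. Let $\rho_n,\rho_n',\eps_n,\delta$ be given by Lemma~\ref{l.star} (ii) for $\beta$. After an approximation in trace norm, and decreasing $\delta$, we may assume that the states are regular.

Now use the same density matrices with the parameters $R\eps_n$, where $R\leq R_0$. They become $R$-localized and still have a common Wigner measure. The expectations of elements of $\P_{2,1}$ are multiplied by $R^{3/2}$. Put $\beta^M=\int_0^tb^{V_s^M}_{\xi,s}ds$. Apply Lemma~\ref{l.eq} (iii) to $f=\la\xi,z\ra$, then Lemma~\ref{l.eq} (ii), and replace $E_s$ by $E_0$ using Lemma~\ref{l.var}. This gives
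$$
\Big|\Tr[(\tilde\rho_n(t)-\rho_n)a(\xi)]+i\,\Tr[\rho_n(\beta+\beta^M)^{Wick}]\Big|\leq\alpha_MR^{3/2}+C_MR^{5/2}\,,
$$
and the same bound for $\rho_n'$. The kernel of $\beta^M$ is compact by Lemma~\ref{l.pot}. So the expectations of $\beta^M$ and of $a(\xi)$ in $\rho_n$ and $\rho_n'$ have the same limits. Subtracting, we obtain
$$
\liminf_{n\to\infty}\big|\Tr[(\tilde\rho_n(t)-\tilde\rho_n'(t))a(\xi)]\big|\geq R^{3/2}(\delta-2\alpha_M-2C_MR)\,.
$$
The right side is positive if we choose $M$ large and then $R$ small. Along a subsequence, the two evolved sequences have Wigner measures, and these have different first moments. \fin

\section{Examples}\label{s.ex}
\underline{\bf Models:}

\smallskip
\noindent
M1) In $(S)$, condition $(C)$ holds with $R_*=\infty$ for $V=g\delta$ on the line (the Lieb--Liniger model), and for $V=g|x|^{-\gamma}$ with $0<\gamma<\min(2,d)$, for all real $g$. It holds for $V=g|x|^{-2}$, $d\geq3$, with $R_*=c_d'/|g|$. It also holds for $V=\sin|x|^2$, by the Riemann--Lebesgue lemma. It fails for every nonzero bounded periodic $V$.

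\smallskip
\noindent
M2) In $(B)$, condition $(C)$ holds when $V$ is compact, or more generally when the kernels of the $\beta_{\xi,t}$ are compact. For pair interactions this contains the theorem of \cite{LP}.

\smallskip
\noindent
M3) For the semi-relativistic model $A=\sqrt{m^2-\Delta}+U$, with $U$ and $V(x-y)$ bounded, $(C)$ fails unless $V=0$. Indeed, let $v\in C_0^\infty$ and $v_n=e^{inx_1}v\rightharpoonup0$. The vectors $(A-\sqrt{m^2+n^2})v_n$ are bounded in $L^2$. Hence $|e^{-isA}v_n|^2\to|v|^2$ in $L^1$ as $s\to0$, uniformly in $n$. If $(C)$ holds, the proof of (\ref{direct}) gives $\int(V*(\bar\xi u))|v|^2dx=0$ for all $\xi,u,v$, and so $V=0$. Thus $(P_1)$ cannot simply be dropped for this model.

\smallskip
\noindent
M4) \emph{Weak continuity of the flow does not imply $(C)$.} We use determinants, which are known to violate de Finetti bounds that do not depend on the dimension \cite{CKMR}. For even $k\geq2$ let
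$$E_k=\cz^{3k^2},\qquad X_k=\textstyle\bigwedge^kE_k\subset E_k^{\otimes k},\qquad Y_k=\bigwedge^{2k}E_k\subset X_k\otimes X_k\,.$$
On $\Z=\cz e_0\oplus\bigoplus_k(X_k\oplus Y_k)$, with components $z_0,x_k,y_k$, define
$$
b(z)=\sum_k\la y_k,x_k\otimes x_k\ra\in\P_{2,1}\,,\qquad Q(z)=\bar z_0\,b(z)+z_0\,\overline{b(z)}\,,\qquad A=0\,.
$$
Let $\Theta$ be the average over $i\leq k$ of the operators exchanging the $i$-th factors of the two copies of $E_k^{\otimes k}$. Then $\Theta=-1$ on $Y_k$. Let $x\in X_k$ be a unit vector, and let $\gamma$ be its two-particle marginal, of trace one. Yang's bound \cite{Yang} states that $\|\gamma\|\leq1/(k-1)$. Hence, for a unit vector $y\in Y_k$,
$$
|\la y,x\otimes x\ra|^2\leq\|\Theta(x\otimes x)\|^2=\frac1k+\frac{k-1}k\Tr[\gamma^2]\leq\frac2k\,.
$$
So $b$ is a uniform limit of cylindrical polynomials on balls. The coordinate of $\partial_{\bar z}Q$ along $e_0$ is $b$, and its coordinates along $X_k$ and $Y_k$ are cylindrical. The vector field is thus weakly sequentially continuous. By Ascoli's theorem and uniqueness, so is $\F_t$.

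Now let $\eps=1/k$. Since $k$ is even, the normalized determinant in $E_k^{\otimes3k^2}$ defines unit vectors
$$\textstyle\Psi_k\in\bigvee^kX_k\otimes\bigvee^kY_k\,,\qquad\Phi_k\in\bigvee^{k-2}X_k\otimes\bigvee^{k+1}Y_k\,,$$
and $b^{Wick}\Psi_k=k^{-3/2}\sqrt{k(k-1)(k+1)}\,\Phi_k$. The states $(\Phi_k+\Psi_k)/\sqrt2$ are $2$-localized and have the Wigner measure $\delta_0$. Yet the expectation of $b^{Wick}$ in these states tends to $1/2$. By Lemma~\ref{l.star} (i), $\beta_{e_0,1}=b\notin\P^*_{2,1}$.

\bigskip
\noindent\underline{\bf Sequences of states:}

\smallskip
\noindent
1) Let $z_n\rightharpoonup z$ with $\limsup_n\|z_n\|^2<R_*$. The coherent states centered at $z_n$ satisfy $(H)$ and have the Wigner measure $\delta_z$. They satisfy $(P_1)$ only if $z_n\to z$ in norm. Under $(C)$, their Wigner measure at time $t$ is $\delta_{\F_tz}$. This covers the sequences for which $(P)$ is shown to fail in \cite[Sec.~5]{AN2}. It also covers $z_n=z+e^{inx_1}v$ with $z,v\in L^2$, which loses mass and has unbounded kinetic energy when $v\neq0$.

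\smallskip
\noindent
2) \emph{Assumption $(H)$ cannot be dropped.} Split the positive integers into sets $K_n$ with $n^2$ elements. On $\ell^2(\{0,1,2,\dots\})$, take $A=0$ and
$$Q(z)=|z_0|^2\sum_n\frac1n\sum_{k\in K_n}|z_k|^2\,,$$
whose kernel is compact. Let $\rho_n$ be the uniform mixture of the coherent states centered at $e_0+\sqrt n\,e_k$, $k\in K_n$. For $\xi\perp e_0$, the expectation of $a^*(\xi)a(\xi)$ is at most $\|\xi\|^2/n$ at all times. In the state labelled by $k$, the mode $e_0$ rotates with the frequency $a^*(e_k)a(e_k)/n$, which is conserved and tends to $1$ in probability. So $(\rho_n(t))$ has the Wigner measure $\delta_{e^{-it}e_0}$, whereas $\F_te_0=e_0$.

\end{document}
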